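\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\pv}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\Hb}{\overline{\pv H}}
\newcommand{\F}{\widehat F}
\newcommand{\FH}{\widehat F_{\pv H}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\Gr}{\operatorname{Gr}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Equations in free profinite semigroups]{Equations in free profinite semigroups reduce to equations in free profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pv H$ be a pseudovariety of groups and let $\Hb$ consist of the finite semigroups whose subgroups lie in $\pv H$. We prove that solving word equations with rational constraints in free pro-$\Hb$ semigroups is Turing equivalent to solving equations with clopen constraints in free pro-$\pv H$ groups. In particular, the former problem is decidable when $\pv H$ consists of all finite abelian groups, or of all finite nilpotent groups of class at most $c$. For the systems associated with finite graphs, membership in $\pv H$ is all that matters: $\Hb$ is hyperdecidable if and only if $\pv H$ is decidable. Moreover, the pseudovariety of all finite semigroups is $\kappa$-tame. The proofs rest on recoding systems by return words. For general systems, solutions built from products and powers do not suffice: we give an equation that has no such solution, but is solved in the $\mathcal J$-class of a Sturmian subshift.
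\end{abstract}

\maketitle

\section{Introduction}

Much of the interest in pseudowords comes from decision problems. Many questions about a pseudovariety $\pv V$ amount to asking whether a finite system of word equations has a solution in a free pro-$\pv V$ semigroup, with each variable confined to the closure of a given rational language. The equation $x=y$ expresses that two languages cannot be separated by a $\pv V$-recognizable language, and the systems $x_1=\cdots=x_n$ define pointlike sets. The systems with an equation $xy=z$ for each edge $y\colon x\to z$ of a finite graph arise in the calculation of semidirect products. When they can be decided, $\pv V$ is called \emph{hyperdecidable}~\cite{Alm99}. The theory of tameness~\cite{AS00} was devised to obtain such algorithms; see the survey~\cite{Alm25}.

Ash decided graph systems for the pseudovariety $\pv G$ of all finite groups~\cite{Ash91}. Arbitrary systems have been handled for the pseudovariety $\pv{Ab}$ of abelian groups~\cite{AD05} and for $\mathcal R$-trivial semigroups~\cite{ACZ07}, and Almeida and Borlido transferred complete $\kappa$-reducibility from a pseudovariety of groups $\pv H$ to $\pv{DRH}$~\cite{AB17}. Less is available for the pseudovarieties $\Hb$, which range from the aperiodic semigroups to the class $\pv S=\overline{\pv G}$ of all finite semigroups. Here the published algorithms known to us treat special systems. Pointlike sets were computed by Henckell in the aperiodic case~\cite{Hen88}, and by van Gool and Steinberg for every decidable $\pv H$~\cite{GS19b}. Idempotent pointlike sets and aperiodic stable pairs are treated in~\cite{HRS10}. For graph systems, the aperiodic case was announced by Rhodes (see~\cite{AS00}). Our arguments allow $\pv H$ to be trivial, but our concern is with the presence of nontrivial groups.

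The pseudovarieties $\Hb$ are also well suited to symbolic dynamics. Costa and Steinberg showed that the Karoubi envelope of the mirage of a subshift, a category made of pseudowords, is preserved up to equivalence when the subshift is replaced by a flow equivalent one~\cite{CS20}. We take from their work the principle that products of pseudowords survive a change of cross section, and we apply it to equations.

Our main result, Theorem~\ref{t:main}, says that for every $\pv H$ the problem of solving arbitrary finite systems with rational constraints over $\Hb$ is Turing equivalent to the problem of solving systems with clopen constraints in free pro-$\pv H$ groups. Thus the whole difficulty lies in the groups. This gives an algorithm for $\overline{\pv{Ab}}$, among others. For $\pv H=\pv G$, it says that equations in free profinite semigroups are exactly as hard as equations in free profinite groups; we do not determine how hard that is.

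For graph systems the group problem can be eliminated. We show that $\Hb$ is hyperdecidable whenever $\pv H$ is decidable (Theorem~\ref{t:hyper}). This extends the decidability theorem of~\cite{GS19b} from pointlike sets to all finite graphs. It covers $\pv S$ and the semigroups with solvable subgroups. We also show that $\pv S$ is $\kappa$-tame (Theorem~\ref{t:tame}).

The customary way of deciding a class of systems is to show that each solvable one has a solution made of products and powers. This method fails already for $\overline{\pv{Ab}}$, where the equation $x\,ab\,y=x\,ba\,y$ has a solution coming from a Sturmian subshift, but none of the customary kind. Our proof of the main theorem therefore exhibits no solution. Recoding by return words splits a solvable system into three solvable systems, and we show that only finitely many systems appear when this is iterated. The iteration may well run in circles. Conversely, every member of a finite family closed under splitting is solvable, provided that its one-letter members are solvable and that it meets no obstruction in groups.

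Several ingredients are borrowed. The recoding is a profinite form of the merge decomposition of van Gool and Steinberg~\cite{GS19a}, and is related to the local Rees products of Diekert and Walter~\cite{DW17}. The induction on power semigroups is that of Place and Zeitoun~\cite{PZ16}, which goes back to the Krohn--Rhodes theorem. The idea that compression keeps an equation of bounded size comes from Je\.z's proof~\cite{Jez16} of Makanin's theorem.

Sections~\ref{s:prelim} and~\ref{s:rated} contain preliminaries and a convenient format for systems. Return codes are constructed in Section~\ref{s:codes} and applied to systems in Section~\ref{s:split}. The main theorem is proved in Section~\ref{s:main}. Graph systems are the subject of Section~\ref{s:graph}, and the Sturmian equation is that of Section~\ref{s:sturm}.

\section{Free profinite semigroups}\label{s:prelim}

Our reference for finite and profinite semigroups is~\cite{RS09}. Throughout, $\pv H$ is a pseudovariety of groups, $\pv V=\Hb$, and alphabets are finite and nonempty.

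\subsection{Pseudowords}

We write $\F(A)$ for the free pro-$\pv V$ semigroup on $A$, and $\FH(A)$ for the free pro-$\pv H$ group. The natural projection is $p_{\pv H}\colon\F(A)\to\FH(A)$. The space $\F(A)$ is compact and metrizable, and $A^+$ is a dense set of isolated points in it. The other pseudowords are called \emph{infinite}, and they form an ideal. Closed subgroups of $\F(A)$ are pro-$\pv H$. We denote by $S^I$ the semigroup $S$ with an identity $I$ adjoined, and we identify the empty word $\varepsilon$ with the identity of $\F(A)^I$.

A \emph{$\pv V$-morphism} is a homomorphism $\mu\colon A^+\to M$ with $M\in\pv V$. We keep the name $\mu$ for its continuous extension to $\F(A)$ and, if $M\in\pv H$, for the induced homomorphism on $\FH(A)$. The fibers of the $\pv V$-morphisms form a basis of clopen sets of $\F(A)$.

An infinite pseudoword has a unique prefix and a unique suffix of each finite length. We need two further facts, which apply because $\pv V=\pv V*\pv D$.

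\begin{Prop}[{\cite[Theorem 4.2 and Corollary 4.3]{CS20}}]\label{p:CS}
\leavevmode
\begin{enumerate}
\item Given $\Psi\colon A^n\to B$, the map sending a word to the sequence of values of $\Psi$ on its successive factors of length $n$ extends to a continuous map $\F(A)^I\to\F(B)^I$.
\item If $uv=u'v'$, where $u,u'\in\F(A)$ and $v,v'$ are words of equal length, then $u=u'$ and $v=v'$.
\end{enumerate}
\end{Prop}

\subsection{Two decision problems}

Consider an alphabet $A$, a finite set $X$ of variables, and finitely many equations between elements of $(A\cup X)^+$. The letters of $A$ are constants, always interpreted as the free generators. These data are part of the input of both of the following problems.

\begin{description}
\item[$\Eq(\pv V)$] Given rational languages $L_x\subseteq A^+$ $(x\in X)$, do the equations have a solution $\theta$ in $\F(A)$ with $\theta(x)\in\overline{L_x}$ for all $x$?
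\item[$\Gr(\pv H)$] Given a homomorphism $q$ from $A^+$ onto a finite group $Q$, and subsets $Q_x\subseteq Q$ $(x\in X)$, is it true that $Q\in\pv H$ and that the equations have a solution $\theta$ in $\FH(A)$ with $q(\theta(x))\in Q_x$ for all $x$?
\end{description}

The problem $\Gr(\pv H)$ includes the membership problem for $\pv H$. Inverses can be expressed in it with extra variables. The problem $\Eq(\pv V)$ is often phrased in terms of pseudowords over $\pv S$ that satisfy the equations modulo $\pv V$. The two versions agree, since the closure of $L_x$ over $\pv S$ projects onto its closure over $\pv V$.

A \emph{graph instance} of $\Eq(\pv V)$ has as variables the vertices and edges of a finite directed graph, and has an equation $xy=z$ for each edge $y\colon x\to z$. In graph instances we allow $L_x\subseteq A^*$ and values in $\F(A)^I$. The pseudovariety $\pv V$ is \emph{hyperdecidable} if graph instances can be decided.

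\section{Rated systems}\label{s:rated}

A pseudoword may lie in the closures of several disjoint rational languages. To keep track of this, we express constraints by subsets of a finite semigroup.

\subsection{Ratings}

Fix a finite semigroup $T$, and let $\mathcal P(T)$ be the semigroup of all its subsets. A \emph{rated alphabet} is an alphabet $A$ with a homomorphism $\rho\colon A^+\to\mathcal P(T)$. Let $R(A)$ be the set of all unions, including the empty union, of sets $\rho(w)$ with $w\in A^+$. It is a subsemigroup of $\mathcal P(T)$. For a $\pv V$-morphism $\mu\colon A^+\to M$, for $s\in M$ and for $u\in\F(A)$, put
\[
\rho_\mu(s)=\bigcup\{\rho(w)\mid w\in A^+,\ \mu(w)=s\},
\qquad
\bar\rho(u)=\bigcap_\mu\rho_\mu(\mu(u)).
\]
Thus $t\in\bar\rho(u)$ if and only if $u$ is a limit of words $w_n$ with $t\in\rho(w_n)$. In particular, $\bar\rho$ agrees with $\rho$ on words. Clearly,
\begin{equation}\label{eq:submult}
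\rho_\mu(s)\rho_\mu(s')\subseteq\rho_\mu(ss').
\end{equation}

\begin{Rmk}\label{r:usc}
The intersection defining $\bar\rho(u)$ is directed and $T$ is finite, so it is attained at some $\mu$. Hence $\bar\rho(u)\in R(A)$. Moreover, $\bar\rho(v)\subseteq\bar\rho(u)$ for all $v$ in the clopen neighborhood $\mu^{-1}(\mu(u))$ of $u$.
\end{Rmk}

\begin{Def}
A \emph{system} $E$ over a rated alphabet $A$ consists of a finite set $X$ of variables, a rating $\rho(x)\in R(A)$ for each $x\in X$, and a finite list of equations $U=z$, with $U\in(A\cup X)^+$ and $z\in X$. The elements of $A\cup X$ are its \emph{symbols}.

A \emph{solution} of $E$ is a homomorphism $\theta\colon(A\cup X)^+\to\F(A)$ that fixes the letters, satisfies the equations, and has $\rho(x)\subseteq\bar\rho(\theta(x))$ for all $x\in X$.

A \emph{solution modulo} a $\pv V$-morphism $\mu$ is a homomorphism $\theta\colon(A\cup X)^+\to\mu(A^+)$ that extends $\mu$, satisfies the equations, and has $\rho(x)\subseteq\rho_\mu(\theta(x))$ for all $x\in X$.
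\end{Def}

\begin{Rmk}\label{r:instance}
An instance of $\Eq(\pv V)$ can be effectively turned into a finite disjunction of systems. Take a homomorphism $\varphi$ from $A^+$ onto a finite semigroup $T$ that recognizes all the $L_x$, and let $\rho(a)=\{\varphi(a)\}$. For each choice of elements $t_x\in\varphi(L_x)$, let $\rho(x)=\{t_x\}$. An equation $U=U'$ in which $U'$ is not a variable is replaced by $U=z$ and $U'=z$, where $z$ is a new variable with empty rating.
\end{Rmk}

\begin{Lemma}\label{l:compact}
A system is solvable if and only if it is solvable modulo every $\pv V$-morphism.
\end{Lemma}

\begin{proof}
Let $Z_\mu$ be the closed set of those $\theta\in\F(A)^X$ for which $\mu\circ\theta$ is a solution modulo $\mu$. It is nonempty exactly when the system is solvable modulo $\mu$. The set of solutions is $\bigcap_\mu Z_\mu$, and $Z_{(\mu,\mu')}\subseteq Z_\mu\cap Z_{\mu'}$. The result follows by compactness.
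\end{proof}

\subsection{Groups and one-letter alphabets}

Suppose that $G=\rho(A^+)$ is a group. Let $K$ be its least normal subgroup with $G/K\in\pv H$, and let $q\colon A^+\to G/K$ be induced by $\rho$. We say that a system over $A$ \emph{passes the group test} if its equations have a solution $\theta$ in $\FH(A)$ such that
\[
\rho(x)\subseteq\rho_q(q(\theta(x)))\qquad(x\in X).
\]
An oracle for $\Gr(\pv H)$ allows us to compute $K$ and to perform this test.

\begin{Lemma}\label{l:group}
Suppose that $\rho(A^+)$ is a group, and let $\mu$ be a homomorphism from $A^+$ onto a group $M\in\pv H$. Then $\rho_q(q(g))\subseteq\rho_\mu(\mu(g))$ for every $g\in\FH(A)$. Every solvable system over $A$ passes the group test, and every system that passes the group test is solvable modulo $\mu$.
\end{Lemma}

\begin{proof}
The image $P$ of $A^+$ under $(\rho,\mu)$ is a subgroup of $G\times M$ that projects onto both factors. Hence $K'=\{k\mid(k,1)\in P\}$ is normal in $G$, and $G/K'$ is a quotient of $M$. It follows that $K\subseteq K'$.

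Choose a word $w$ with $q(w)=q(g)$ and $\mu(w)=\mu(g)$. If $q(w')=q(w)$, then $\rho(w')\in K'\rho(w)$, so $(\rho(w'),\mu(w))\in P$. Therefore $\rho(w')\subseteq\rho_\mu(\mu(w))$. This proves the inclusion, and with it the last assertion. Finally, applying $p_{\pv H}$ to a solution shows that a solvable system passes the test.
\end{proof}

\begin{Lemma}\label{l:one}
The solvable systems over one-letter alphabets are recursively enumerable relative to $\Gr(\pv H)$.
\end{Lemma}

\begin{proof}
Let $A=\{a\}$. Define a second rating by $\rho'(a)=\rho(a)^{\omega+1}$. Its image is a group; let $q$ be the corresponding homomorphism. For a $\pv V$-morphism $\mu$, define likewise $\mu'(a)=\mu(a)^{\omega+1}$. Then $\mu'(A^+)\in\pv H$, and $\rho',\mu'$ agree with $\rho,\mu$ on all long words. If $u$ is infinite, then $\mu(u)=\mu'(p_{\pv H}(u))$. So $p_{\pv H}$ is injective on the set of infinite pseudowords. It maps this set onto $\FH(A)$, since $p_{\pv H}(a^\omega v)=p_{\pv H}(v)$.

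We claim that $\bar\rho(u)=\rho'_q(q(u))$ for infinite $u$. The inclusion from left to right follows by approximating $u$ by long words. Let $t\in\rho'_q(q(u))$ and let $\mu$ be a $\pv V$-morphism. By Lemma~\ref{l:group}, there is $n$ with $t\in\rho'(a^n)$ and $\mu'(a^n)=\mu(u)$. After adding a large factorial to $n$, we have $t\in\rho(a^n)$ and $\mu(a^n)=\mu(u)$. This proves the claim.

Consequently, a system over $A$ is solvable if and only if one can assign words to the variables of some set $X_0\subseteq X$ so that:
\begin{enumerate}
\item the word $w$ assigned to $x\in X_0$ satisfies $\rho(x)\subseteq\rho(w)$;
\item in each equation $U=z$, one has $z\in X_0$ exactly when all variables of $U$ lie in $X_0$, and in that case the equation holds;
\item after these words are substituted, the remaining equations have a solution $\theta$ in $\FH(A)$ with $\rho(x)\subseteq\rho'_q(q(\theta(x)))$ for all $x\notin X_0$.
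\end{enumerate}
The first two conditions are decidable, and the third is an instance of $\Gr(\pv H)$.
\end{proof}

\section{Pseudoword return codes}\label{s:codes}

Let $A=B\uplus C$, with $B$ and $C$ nonempty. A \emph{run} of a word is a maximal factor lying in $B^+$ or in $C^+$. A \emph{cut} is a position with a letter of $C$ on its left and a letter of $B$ on its right. A word with no cut belongs to $B^*C^*$. Every other word factors at its cuts as
\[
w=p\,r_1\cdots r_k\,s,\qquad k\ge0,\quad p\in B^*C^+,\quad r_i\in B^+C^+,\quad s\in B^+C^*.
\]
In dynamical terms, the elements of $B^+C^+$ are the \emph{return words} to the clopen set $\{\xi\in A^{\mathbb Z}\mid \xi_{-1}\in C,\ \xi_0\in B\}$. Identifying a return word with its pair of runs, we regard it as a point of
\[
\Delta=\F(B)\times\F(C).
\]

Fix a continuous map $\pi$ from $\Delta$ to a finite alphabet $D$. The \emph{profile} of a word with no cut is the list of its runs. The profile of $p\,r_1\cdots r_k\,s$ lists, in order, the runs of $p$, the word $\pi(r_1)\cdots\pi(r_k)\in D^+$ if $k\geq1$, and the runs of $s$. Each entry has a \emph{color}, namely $B$, $C$ or $D$, and the sequence of colors is the \emph{type} of the profile. A profile has at most five entries. Its type tells whether the word has a cut.

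\begin{Prop}\label{p:profile}
The profile has a unique extension to $\F(A)$ for which the type is locally constant and the entries vary continuously in $\F(B)$, $\F(C)$ and $\F(D)$. The type and the entries of colors $B$ and $C$ do not depend on $\pi$.
\end{Prop}

\begin{proof}
Let $\mu_B,\mu_C,\mu_D$ be $\pv V$-morphisms on $B^+,C^+,D^+$ such that $\pi$ factors through $\mu_B\times\mu_C$. Every triple of $\pv V$-morphisms can be refined to one of this kind. Write $w\equiv w'$ if the profiles of $w$ and $w'$ have the same type and corresponding entries have the same image under these morphisms. This equivalence has finite index. It suffices to show that it is a congruence with quotient in $\pv V$. Indeed, the profile is then uniformly continuous on $A^+$, and all assertions follow by density.

Consider the effect of appending a letter $a$ to a word $w$. If no cut is created, then either the last entry is multiplied by $a$, or $a$ becomes a new entry. If the first cut is created, then $a$ becomes a new entry. If a further cut is created, then the last two entries $\beta,\gamma$ are removed, the letter $\pi(\beta,\gamma)$ is appended to the $D$-entry (which is created if necessary), and $a$ becomes a new entry. In each case the class of $wa$ is determined by $a$ and the class of $w$. The left side is symmetric, so $\equiv$ is a congruence.

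Let $G$ be a subgroup of $A^+/{\equiv}$, with identity $e$. Suppose first that $e$ has no cut. Since $e=e^2$, its type is $B$ or $C$. All elements of $G$ are factors of $e$, so they have the same type, and $G$ embeds in $\mu_B(B^+)$ or in $\mu_C(C^+)$.

Suppose now that $e$ has a cut. Every $g\in G$ satisfies $g=eg=ge$, so it has a cut, and it carries the same data as $e$ before the first cut and after the last cut. Hence $g$ is determined by the image $m(g)\in\mu_D(D^+)^I$ of its $D$-entry, taken to be $I$ if there is none. Moreover,
\[
m(gh)=m(g)\,c\,m(h)\qquad(g,h\in G),
\]
where $c\in\mu_D(D^+)$ is the image of the one or two return words formed at the junction, and is independent of $g$ and $h$. Thus $g\mapsto m(g)c$ is a homomorphism into $\mu_D(D^+)$. It is injective because $m(g)=m(g)\,c\,m(e)$. In all cases $G\in\pv H$.
\end{proof}

\section{Splitting a system}\label{s:split}

We now describe how a system over $B\uplus C$ can be replaced by two systems concerning runs and one concerning sequences of return words. Ratings are extended multiplicatively to strings of symbols.

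\begin{Def}
Let $E$ be a system over $A=B\uplus C$, with $B$ and $C$ nonempty. A \emph{splitting of $E$ along $(B,C)$} consists of:
\begin{itemize}
\item systems $E_B,E_C,E_D$ with pairwise disjoint sets of symbols, over rated alphabets $B,C,D$, where $B$ and $C$ inherit their ratings from $A$;
\item a variable $\beta_d$ of $E_B$ and a variable $\gamma_d$ of $E_C$, for each $d\in D$;
\item a homomorphism $\Sigma$ from $(A\cup X)^+$ to the free semigroup on the symbols of the three systems, fixing the letters of $A$.
\end{itemize}
The following conditions are required:
\begin{enumerate}[label=(S\arabic*)]
\item $\rho(d)=\rho(\beta_d)\rho(\gamma_d)$ for all $d\in D$;
\item $\rho(x)\subseteq\rho(\Sigma(x))$ for all $x\in X$;
\item for each equation $U=z$ of $E$, the equality $\Sigma(U)=\Sigma(z)$ holds in the semigroup presented by the equations of $E_B,E_C,E_D$ together with the relations $d=\beta_d\gamma_d$.
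\end{enumerate}
\end{Def}

The splittings of a given system are recursively enumerable, since so are the consequences of a finite presentation.

\begin{Lemma}\label{l:assemble}
Consider a splitting of $E$ and a $\pv V$-morphism $\mu\colon A^+\to M$. Let $\theta_B$ and $\theta_C$ be solutions of $E_B$ and $E_C$ modulo the restrictions of $\mu$. Define $\nu\colon D^+\to M$ by $\nu(d)=\theta_B(\beta_d)\theta_C(\gamma_d)$. If $E_D$ is solvable modulo $\nu$, then $E$ is solvable modulo $\mu$.
\end{Lemma}

\begin{proof}
By (S1) and~\eqref{eq:submult}, we have $\rho(w)\subseteq\rho_\mu(\nu(w))$ for all $w\in D^+$. Hence $\rho_\nu(s)\subseteq\rho_\mu(s)$ for all $s\in M$. Combine the three solutions into a homomorphism $\theta$ with values in $\mu(A^+)$. It satisfies the relations in (S3), and $\rho(y)\subseteq\rho_\mu(\theta(y))$ for every symbol $y$. By (S2), (S3) and~\eqref{eq:submult}, the composite $\theta\circ\Sigma$ is a solution of $E$ modulo $\mu$.
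\end{proof}

We measure the size of a system by two numbers. Let $\ell(E)$ be the number of occurrences of letters in the left sides of its equations. An occurrence of a variable in a left side $U$ has a \emph{left contact} if it is not the first symbol of $U$, and a \emph{right contact} if it is not the last one. Let $c(E)$ be the total number of contacts. Say that $E$ is \emph{$N$-bounded} if
\[
c(E)\le N,\qquad \ell(E)\le 2N,\qquad |A|\le 2N+2^{|T|}.
\]
A variable is \emph{idle} if it occurs in no equation. Say that $E$ is \emph{reduced} if no left side consists of a single variable and distinct idle variables have distinct ratings.

\begin{Rmk}\label{r:finite}
In a reduced system, every occurrence of a variable in a left side has a contact. If the system is also $N$-bounded, then its left sides have total length at most $3N$, and it has at most $2^{|T|}$ idle variables. So, for fixed $T$ and $N$, there are only finitely many reduced $N$-bounded systems, up to renaming of symbols.
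\end{Rmk}

\begin{Prop}\label{p:split}
Let $E$ be a solvable $N$-bounded system over $A=B\uplus C$, with $B$ and $C$ nonempty. Then $E$ has a splitting along $(B,C)$ into three solvable, reduced, $N$-bounded systems.
\end{Prop}

\begin{proof}
Fix a solution $\theta$ of $E$.

\emph{The substitution $\Sigma$.}
For $x\in X$, let $\Sigma(x)$ be a string of new variables, one for each entry of the profile of $\theta(x)$. Give each new variable the color of its entry, and call that entry its \emph{value}. The values of color $D$ will be defined once $\pi$ is chosen; nothing else here depends on $\pi$. A letter of $A$ has color $B$ or $C$, and is its own value.

Let $U=z$ be an equation of $E$. A \emph{break} in $\Sigma(U)$ is either an occurrence of a variable of color $D$, or a position with a symbol of color $C$ on its left and a symbol of color $B$ on its right. Every break is preceded by color $C$ and followed by color $B$. Each string $\Sigma(x)$ contains at most one break. If $\Sigma(U)$ has breaks, then
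\begin{equation}\label{eq:breaks}
\Sigma(U)=P\,n_0\,Y_1Z_1\,n_1\cdots Y_kZ_k\,n_k\,Q,\qquad k\ge0.
\end{equation}
Here $n_0,\dots,n_k$ are the breaks, each being a variable of color $D$ or the empty string. The strings $Y_i$ and $Z_i$ are nonempty, of colors $B$ and $C$ respectively, and $P$ and $Q$ are nonempty strings without breaks. Let $d_i\in\Delta$ be the pair formed by the values of $Y_i$ and $Z_i$. We call $d_i$ a \emph{junction}. If $\Sigma(U)$ has no break, we put $P=\Sigma(U)$ and regard the rest of~\eqref{eq:breaks} as empty.

\emph{The alphabet $D$.}
For $\delta=(u,v)\in\Delta$, put $\bar\rho(\delta)=\bar\rho(u)\bar\rho(v)$. Let $D\subseteq\Delta$ consist of the junctions of all equations, together with one point for each value taken by $\bar\rho$ on $\Delta$. Regard $D$ as a new alphabet, rated by $\rho(d)=\bar\rho(d)$. There is a continuous map $\pi\colon\Delta\to D$ such that
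\begin{equation}\label{eq:pi}
\pi(d)=d\quad(d\in D),\qquad \bar\rho(\delta)\subseteq\rho(\pi(\delta))\quad(\delta\in\Delta).
\end{equation}
Indeed, by Remark~\ref{r:usc}, each $\delta$ has a clopen neighborhood on which the values of $\bar\rho$ are contained in $\bar\rho(\delta)$. Choose disjoint such neighborhoods of the points of $D$, and map each one to its point. Cover the rest of $\Delta$ by finitely many such neighborhoods, and make them disjoint from each other and from the previous ones. Map the piece coming from $\delta$ to a letter of $D$ with rating $\bar\rho(\delta)$. From now on, profiles are taken with respect to this $\pi$.

\emph{The three systems.}
The variables of $E_B,E_C,E_D$ are the new variables of the corresponding color, together with variables $\beta_d$ in $E_B$ and $\gamma_d$ in $E_C$ whose values are the two coordinates of $d\in D$. A variable with value $u$ receives the rating $\bar\rho(u)$. This is allowed by Remark~\ref{r:usc}, and (S1) holds.

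For an equation $U=z$, put $W=n_0d_1n_1\cdots d_kn_k$. List, in order, the maximal monochromatic factors of $P$, the string $W$ if it is nonempty, and the maximal monochromatic factors of $Q$. Call this list $W_1,\dots,W_m$. We claim that its values form the profile of $\theta(U)$. To see this, replace each $\theta(x)$ by a nearby word with a profile of the same type. For these words the claim is immediate from the definition of the profile, provided that $d_i$ is replaced by the image under $\pi$ of the pair of values of $Y_i$ and $Z_i$. Now pass to the limit, using Proposition~\ref{p:profile} and $\pi(d_i)=d_i$.

Since $\theta(U)=\theta(z)$, we have $\Sigma(z)=z_1\cdots z_m$, where $z_j$ has the same color and value as $W_j$. Place the equations
\[
W_j=z_j\quad(1\le j\le m),\qquad Y_i=\beta_{d_i},\quad Z_i=\gamma_{d_i}\quad(1\le i\le k)
\]
in the systems of the corresponding colors. The values of the variables solve the three systems. Condition (S3) follows from~\eqref{eq:breaks}, by first rewriting each $Y_iZ_i$ as $d_i$ and then each $W_j$ as $z_j$.

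To check (S2), let $t\in\rho(x)$. Take words $w_n\to\theta(x)$ with $t\in\rho(w_n)$, all with profiles of the same type. By~\eqref{eq:pi}, each return word $r$ satisfies $\rho(r)\subseteq\rho(\pi(r))$. So $t$ has a factorization whose factors lie in the ratings of the successive entries of the profile of $w_n$. Along a subsequence this factorization is constant. Its factors then lie in the ratings of the successive variables of $\Sigma(x)$.

\emph{Counting contacts.}
Each occurrence of a variable in a new left side stems from an occurrence of some $x$ in some $U$. We claim that it has a right contact only if that occurrence of $x$ has one, and likewise on the left.

Adjacent symbols of $\Sigma(x)$ have different colors. So a variable of color $B$ or $C$ with a right contact is the last symbol of its copy of $\Sigma(x)$, and something follows that copy. If a variable $n_i$ of color $D$ has a right contact in $W$, then $i<k$. The break $n_{i+1}$ is not inside the same copy of $\Sigma(x)$, so again something follows that copy. This proves the claim. It also shows that, within each new system, distinct contacts come from distinct contacts of $E$. Hence each new system has at most $N$ contacts.

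\emph{Counting letters.}
Clearly $\ell(E_B),\ell(E_C)\le\ell(E)$. The number $\ell(E_D)$ is the total number of factors $Y_iZ_i$ in the factorizations~\eqref{eq:breaks}. Those consisting only of letters use at least two letters each, so there are at most $\ell(E)/2$ of them.

Any other factor $Y_iZ_i$ meets a copy of some $\Sigma(x)$. That copy does not contain both of the breaks $n_{i-1}$ and $n_i$. If it does not contain $n_i$, then it ends inside $Y_iZ_i$, and we charge $Y_iZ_i$ to the right contact of this occurrence of $x$. Otherwise it begins inside $Y_iZ_i$, and we charge the left contact. No contact is charged twice, because the factors $Y_iZ_i$ are disjoint. Therefore
\[
\ell(E_D)\le \tfrac12\ell(E)+c(E)\le2N.
\]
In particular $|D|\le2N+2^{|T|}$, and the three systems are $N$-bounded.

\emph{Reduction.}
Whenever an equation $y=z$ relates two variables, they have the same value and the same rating. Identify them and delete the equation. Afterwards, identify idle variables that have the same rating, keeping one of their values. Apply these identifications also to $\Sigma$, $\beta_d$ and $\gamma_d$. This preserves solvability, the bounds and conditions (S1)--(S3), and it makes the three systems reduced.
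\end{proof}

\section{A reduction from semigroups to groups}\label{s:main}

\begin{Def}
A \emph{certificate} is a finite set $\mathcal W$ of systems such that each $E\in\mathcal W$, with alphabet $A$, satisfies the following conditions:
\begin{enumerate}[label=(C\arabic*)]
\item if $|A|=1$, then $E$ is solvable;
\item if $\rho(A^+)$ is a group, then $E$ passes the group test;
\item for every ordered partition $(B,C)$ of $A$ into nonempty sets, $E$ has a splitting along $(B,C)$ into three systems that belong to $\mathcal W$, up to renaming of symbols.
\end{enumerate}
\end{Def}

A system may reappear among its own descendants in (C3). This circularity is harmless, because the next proof proceeds by induction on the finite semigroup in which a solution is sought.

\begin{Thm}\label{t:cert}
A system is solvable if and only if it belongs to a certificate.
\end{Thm}

\begin{proof}
Let $E$ be solvable, and choose $N$ such that $E$ is $N$-bounded. Let $\mathcal W$ consist of $E$ and one copy of each solvable reduced $N$-bounded system. By Remark~\ref{r:finite}, Lemma~\ref{l:group} and Proposition~\ref{p:split}, this is a certificate.

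Conversely, let $\mathcal W$ be a certificate. By Lemma~\ref{l:compact}, it suffices to show that every $E\in\mathcal W$ is solvable modulo every $\pv V$-morphism $\mu$ on its alphabet $A$. Put $M=\mu(A^+)$ and $R=R(A)$. We argue by induction on the pair
\[
(|M|+|R|,\ |A|),
\]
ordered lexicographically. If $|A|=1$, then (C1) applies, so assume $|A|\ge2$.

If an element $s$ of a finite semigroup $S$ satisfies $sS=S=Ss$, then $s^\omega$ is an identity of $S$ and $s$ is a unit. Suppose that this holds for $\mu(a)$ in $M$ and for $\rho(a)$ in $R$, for every $a\in A$. Then $M$ and $\rho(A^+)$ are groups, and $E$ is solvable modulo $\mu$ by (C2) and Lemma~\ref{l:group}.

Suppose next that some letter $b$ satisfies $\mu(b)M\ne M$ or $\rho(b)R\ne R$. Split $E$ within $\mathcal W$ along $(B,C)=(\{b\},A\setminus\{b\})$. For $E_B$ and $E_C$, with the restrictions of $\mu$, the first induction parameter does not increase and the second one decreases. So these systems have solutions modulo those restrictions. Let $\nu$ be as in Lemma~\ref{l:assemble}.

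Each $\nu(d)$ belongs to $\mu(b^+C^+)$. Since $\rho(\beta_d)\in R(B)$ and $\rho(\gamma_d)\in R(C)$, condition (S1) shows that $\rho(d)$ is a union of sets $\rho(w)$ with $w\in b^+C^+$. Hence
\[
\nu(D^+)\subseteq\mu(b)M\subseteq M,\qquad R(D)\subseteq\rho(b)R\subseteq R.
\]
Thus the first parameter is strictly smaller for $E_D$ and $\nu$. By induction $E_D$ is solvable modulo $\nu$, and by Lemma~\ref{l:assemble} the system $E$ is solvable modulo $\mu$.

In the remaining case, some letter $b$ satisfies $M\mu(b)\ne M$ or $R\rho(b)\ne R$. Split along $(A\setminus\{b\},\{b\})$. The same argument applies, now with $\nu(D^+)\subseteq M\mu(b)$ and $R(D)\subseteq R\rho(b)$.
\end{proof}

We arrive at the main result.

\begin{Thm}\label{t:main}
For every pseudovariety of groups $\pv H$, the problems $\Eq(\Hb)$ and $\Gr(\pv H)$ are Turing equivalent. In particular, one is decidable if and only if the other is.
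\end{Thm}

\begin{proof}
Suppose that we have an oracle for $\Gr(\pv H)$. By Remark~\ref{r:instance}, it is enough to decide whether a system $E$ is solvable. We can test membership in $\pv V$, so we can search for a $\pv V$-morphism modulo which $E$ is unsolvable. We can also search for a certificate containing $E$: condition (C2) is decidable, and conditions (C1) and (C3) are recursively enumerable, the former by Lemma~\ref{l:one}. By Lemma~\ref{l:compact} and Theorem~\ref{t:cert}, exactly one of the two searches succeeds.

Conversely, suppose that we have an oracle for $\Eq(\pv V)$, and consider an instance of $\Gr(\pv H)$. The group $Q$ belongs to $\pv H$ if and only if the fibers of $q$ have pairwise disjoint closures in $\F(A)$. Indeed, if the closures are disjoint then they are clopen, so $q$ factors through a $\pv V$-morphism; the other direction is clear. Disjointness can be tested with the equation $x=y$.

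Assume then that $Q\in\pv H$. Add a variable $e$ and the equation $ee=e$, and replace each letter $a$ in the given equations by $eae$. Take $L_e=A^+$ and $L_x=q^{-1}(Q_x)$. Applying $p_{\pv H}$ to a solution of this instance of $\Eq(\pv V)$ gives a solution of the original instance.

In the other direction, interpret $e$ as an idempotent of the minimal ideal of $\F(A)$. Then $e\F(A)e$ is a pro-$\pv H$ group, namely the Sch\"utzenberger group of the full shift. The assignment $a\mapsto eae$ extends to a continuous homomorphism $\psi\colon\FH(A)\to e\F(A)e$, and $p_{\pv H}\circ\psi$ is the identity. Hence $\psi$ carries a solution of the original instance to a solution of the new one.
\end{proof}

\begin{Cor}\label{c:dec}
The problem $\Eq(\Hb)$ is decidable if $\pv H$ is generated by a finite group, or if $\pv H$ consists of all finite nilpotent groups of class at most $c$. In particular, $\Eq(\overline{\pv{Ab}})$ is decidable.
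\end{Cor}

\begin{proof}
If $\pv H$ is generated by $G$, then $\FH(A)$ is the finite subgroup of $G^{G^A}$ generated by the coordinate maps. So $\Gr(\pv H)$ is decidable by inspection.

In the nilpotent case, $\FH(A)$ is the profinite completion of a free nilpotent group. In Mal'cev coordinates it is $\widehat{\mathbb Z}^m$, with multiplication given by computable polynomials with rational coefficients~\cite{Hal69}. The map $q$ depends only on the coordinates modulo $|Q|$. After clearing denominators, an instance of $\Gr(\pv H)$ becomes a finite disjunction of systems of polynomial equations with integer coefficients, to be solved in $\widehat{\mathbb Z}=\prod_p\mathbb Z_p$. By Ax's theorem~\cite{Ax68}, one can decide whether such a system has a solution in $\mathbb Z_p$ for every prime $p$.
\end{proof}

\begin{Rmk}
Let $\mathcal X$ be a subshift of finite type. Its mirage is the clopen set $\overline{L(\mathcal X)}$, and the objects and arrows of the Karoubi envelope of the mirage are defined within that set by the equations $e=ee$ and $u=euf$. Relative to $\Gr(\pv H)$, Theorem~\ref{t:main} therefore decides whether a finite diagram, with finitely many prescribed equalities of paths and with rational constraints, can be realized in the category studied in~\cite{CS20}.
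\end{Rmk}

\section{Graph systems}\label{s:graph}

Say that a system has \emph{graph type} if its variables can be divided into \emph{vertex variables} and \emph{edge variables} so that no edge variable occurs twice in the system, and every equation has the form
\[
x\,w\,y=z.
\]
Here $z$ is a vertex variable, $x$ is a vertex variable or is absent, $w\in A^*$, and $y$ is an edge variable or is absent. Idle variables are counted as vertex variables. A graph instance of $\Eq(\pv V)$ yields a finite disjunction of systems of graph type: guess which variables take the value $I$, erase them, and apply Remark~\ref{r:instance}.

\begin{Lemma}\label{l:graph-split}
If $E$ has graph type, then so do the three systems constructed in Proposition~\ref{p:split}.
\end{Lemma}

\begin{proof}
Take as edge variables the variables in the strings $\Sigma(y)$, where $y$ is an edge variable of $E$. Each occurs only once, and in a left side. A left side has the required form exactly when its vertex variables have no left contact and its edge variables have no right contact. This property is inherited, by the claim made when counting contacts.

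In the reduction step, deleting an equation $y=z$ with $y$ an edge variable removes the only occurrence of $y$. So all variables that result from identifications can be declared vertex variables.
\end{proof}

Let $n_{\pv H}$ be the least common multiple of the orders of the cyclic groups in $\pv H$, with $n_{\pv H}=0$ if these orders are unbounded. Let $\Gamma(A)$ be the quotient of the free group on $A$ by the subgroup generated by all $n_{\pv H}$-th powers. It maps naturally to $\FH(A)$.

An equation of a system of graph type is \emph{rigid} if it has no edge variable. The system is \emph{balanced} if its rigid equations have a solution in $\Gamma(A)$, ratings being ignored. Since $\Gamma(A)$ is recursively presented, this property is recursively enumerable. The rigid equations $xw=z$ are the edges of a graph on the vertex variables, with an extra base vertex standing for an absent $x$. The base vertex is always assigned the identity. We call the connected components of this graph \emph{rigid components}.

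\begin{Lemma}\label{l:balanced}
Every solvable system of graph type is balanced.
\end{Lemma}

\begin{proof}
Let $\theta$ be a solution. On a rigid component, either all values are words or all are infinite. In the first case, which includes the component of the base vertex, the values themselves solve the rigid equations.

In the second case, let $m$ be the total length of the words in the rigid equations. Write the value of one vertex of the component as $uv$, with $v$ a word of length $m$. By moving along a spanning tree and using Proposition~\ref{p:CS}(2), we obtain words $v_x\in A^*$ with
\begin{equation}\label{eq:common}
\theta(x)=u\,v_x
\end{equation}
for all $x$ in the component. For a rigid equation $xw=z$, we have $uv_xw=uv_z$. By cancellation, one of the words $v_xw$ and $v_z$ is obtained from the other by prefixing a word $t$ with $ut=u$. It suffices to show that $t$ is trivial in $\Gamma(A)$.

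Suppose that $t=r^k$, with $r$ primitive and $k\ge1$. Then $u$ ends with $r$. Let $\mathbb Z/n\mathbb Z\in\pv H$. By Proposition~\ref{p:CS}(1), the number of occurrences of $r$, taken modulo $n$, extends continuously to $\F(A)$. A primitive word occurs in its square only as a prefix and as a suffix. So appending $r^k$ to a word that ends with $r$ creates exactly $k$ new occurrences. By continuity, $ur^k=u$ implies that $n$ divides $k$. Hence $n_{\pv H}$ is nonzero and divides $k$, as required.
\end{proof}

\begin{Lemma}\label{l:lift}
Let $E$ be a balanced system of graph type, and let $q$ map $A^+$ onto a group $Q\in\pv H$. Every solution $\tau$ of the equations of $E$ in $Q$ that extends $q$ lifts to a solution of those equations in $\FH(A)$.
\end{Lemma}

\begin{proof}
Let $\theta$ solve the rigid equations in $\FH(A)$. The element $\tau(x)q(\theta(x))^{-1}$ is constant on each rigid component, and is $1$ on the component of the base vertex. On every other component, multiply $\theta$ on the left by a preimage of this constant. Then $\theta$ still solves the rigid equations, and it lifts $\tau$ on the vertex variables. Each edge variable can now be computed from the only equation in which it occurs, and its value automatically lifts the one given by $\tau$.
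\end{proof}

\begin{Thm}\label{t:hyper}
The pseudovariety $\Hb$ is hyperdecidable if and only if $\pv H$ has decidable membership problem.
\end{Thm}

\begin{proof}
The equation $x=z$ is a graph instance in which the edge is constrained to be empty. As seen in the proof of Theorem~\ref{t:main}, it suffices for deciding membership in $\pv H$.

Suppose that $\pv H$ is decidable. The integer $n_{\pv H}$ is a constant, which we build into the algorithm. Unsolvable systems are recursively enumerable by Lemma~\ref{l:compact}. By Lemma~\ref{l:graph-split} and the first part of the proof of Theorem~\ref{t:cert}, a solvable system of graph type belongs to a certificate made of solvable systems of graph type. It remains to verify (C1) and (C2) for such a certificate without an oracle.

In place of (C2), verify that the system is balanced and solvable modulo $q$. This condition is recursively enumerable. It holds for solvable systems by Lemma~\ref{l:balanced}, and it implies the group test by Lemma~\ref{l:lift}.

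For (C1), the oracle was used only in condition (3) of the proof of Lemma~\ref{l:one}. The equations appearing there have graph type. Verify instead that they are balanced and have a solution $\tau$ in the image of $q$, extending $q$, with $\rho(x)\subseteq\rho'_q(\tau(x))$ for all $x\notin X_0$. This implies condition (3) by Lemma~\ref{l:lift}. By Lemma~\ref{l:balanced}, it holds when the substituted words are the finite values of a solution.

Thus the solvable systems of graph type are also recursively enumerable.
\end{proof}

Almeida proved that $\pv W*\pv V$ is decidable when $\pv V$ is hyperdecidable and the global pseudovariety $g\pv W$ is decidable and has finite vertex rank~\cite{Alm99}. This gives the following application.

\begin{Cor}
If $\pv H$ is decidable, and $g\pv W$ is decidable and has finite vertex rank, then $\pv W*\Hb$ is decidable.
\end{Cor}

For $\pv V=\pv S$ we can also describe solutions. The \emph{$\kappa$-words} are the pseudowords obtained from letters by products and by the operation $u\mapsto u^{\omega-1}$. Saying that $\pv S$ is \emph{$\kappa$-tame} means that equality of $\kappa$-words is decidable, and that every solvable graph instance has a solution whose nonempty values are $\kappa$-words. The first property is a theorem of J.~C.~Costa~\cite{Cos14}.

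\begin{Thm}\label{t:tame}
The pseudovariety $\pv S$ of all finite semigroups is $\kappa$-tame.
\end{Thm}

\begin{proof}
Here $\bar\rho$ is the continuous homomorphism extending $\rho$. We show that a solvable system $E$ of graph type has a solution in $\kappa$-words, by lexicographic induction on $(|R(A)|,|A|)$.

Suppose that $|A|\ge2$ and that $\rho(A^+)$ is not a group. As in the proof of Theorem~\ref{t:cert}, there is a partition for which Proposition~\ref{p:split} gives a splitting with $|R(D)|<|R(A)|$. By Lemma~\ref{l:graph-split} and induction, the three systems have solutions $\theta_B,\theta_C,\theta_D$ in $\kappa$-words. Let $\sigma\colon\F(D)\to\F(A)$ be the continuous homomorphism with $\sigma(d)=\theta_B(\beta_d)\theta_C(\gamma_d)$. It preserves $\kappa$-words, and $\bar\rho(u)\subseteq\bar\rho(\sigma(u))$ by (S1). Combining $\theta_B$, $\theta_C$ and $\sigma\circ\theta_D$, and composing with $\Sigma$, we obtain the desired solution.

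In the remaining cases, fix a solution $\theta$. Keep its finite values and substitute them in the equations, so that only variables with infinite values are left. We shall replace these values by infinite $\kappa$-words with the same image under $\bar\rho$. If $A=\{a\}$, then replacing $\rho(a)$ by $\rho(a)^{\omega+1}$ does not affect $\bar\rho$ on infinite pseudowords. So we may assume that $\rho(A^+)$ is a group.

Write $\theta(x)=u_xv_x$ as in~\eqref{eq:common}, where $u_x$ depends only on the rigid component of $x$. Since $n_{\pv G}=0$, we have $v_xw=v_z$ for every rigid equation $xw=z$. Fix a length greater than that of every word in the equations, and let $p_x$ be the prefix of $\theta(x)$ of that length. Then $p_x=p_z$ in every equation in which $x$ is present. Choose words $g_x$, constant on rigid components, with $\rho(p_xg_x)=\bar\rho(u_x)$.

Number from $1$ to $k$ the equations $xwy=z$ in which both $x$ and $y$ are present, and let $w_i=g_xv_xw$ for the $i$-th one. With $a$ any letter, define
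\[
f_0=a^\omega,\qquad f_i=(f_{i-1}w_i)^\omega f_{i-1},\qquad h_i=(f_{i-1}w_i)^{\omega-1}f_{i-1}.
\]
Then $f_iw_ih_i=f_i$. The $\kappa$-word $f=f_k$ has each $f_i$ as a suffix, so $fw_ih_i=f$ for all $i$. Also, $\bar\rho(f)$ is the identity of $\rho(A^+)$.

Give each vertex variable $x$ the value $p_xfg_xv_x$. Give the edge variable of the $i$-th equation the value $h_ig_zv_z$. For an equation $wy=z$, write $p_z=wp'$ and give $y$ the value $p'fg_zv_z$. All equations hold. The images of the vertex variables under $\bar\rho$ are unchanged. Since $\rho(A^+)$ is a group, the equations force the same for the edge variables.
\end{proof}

\section{Relationship with Sturmian subshifts}\label{s:sturm}

We end by showing that Theorem~\ref{t:main} cannot be proved in the manner of Theorem~\ref{t:tame}. In this section $\pv V=\overline{\pv{Ab}}$ and $A=\{a,b\}$. Consider the equation
\begin{equation}\label{eq:sturm}
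x\,ab\,y=x\,ba\,y.
\end{equation}
It is suggested by the indistinguishable asymptotic pairs that characterize Sturmian sequences in the work of Barbieri, Labb\'e and Starosta~\cite{BLS21}.

Let $\mathcal X$ be the Sturmian subshift generated by the substitution $\varphi(a)=aab$, $\varphi(b)=ab$. Since $\mathcal X$ is minimal, the infinite pseudowords in $\overline{L(\mathcal X)}$ lie in a single $\mathcal J$-class $J_{\pv V}(\mathcal X)$. This is a theorem of Almeida; see~\cite[Theorem 3.6]{CS20}.

\begin{Prop}
Equation~\eqref{eq:sturm} has a solution in $J_{\pv V}(\mathcal X)$.
\end{Prop}

\begin{proof}
We have $\varphi(ab)=a\cdot ab\cdot ab$ and $\varphi(ba)=a\cdot ba\cdot ab$. By induction,
\[
\varphi^n(ab)=x_n\,ab\,y_n,\qquad\varphi^n(ba)=x_n\,ba\,y_n,
\]
where $x_n$ and $y_n$ are blocks of $\mathcal X$ whose lengths tend to infinity.

Let $\mu$ be a $\pv V$-morphism. The semigroups $M_n=\mu(\varphi^n(A^+))$ decrease, so $M_{n+1}=M_n$ for all large $n$. For such $n$, put $s=\mu(\varphi^n(a))$ and $t=\mu(\varphi^n(b))$. Since $M_{n+1}$ is generated by $sst$ and $st$, we have $sM_n=M_n=M_nt$. Thus $s^\omega$ is a left identity and $t^\omega$ is a right identity of $M_n$. They coincide, so the generators $s,t$ of $M_n$ are units and $M_n$ is a group. This group is abelian, whence $st=ts$. It follows that every accumulation point of $(x_n,y_n)$ solves~\eqref{eq:sturm}.
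\end{proof}

\begin{Prop}\label{p:no-kappa}
Let $\mathcal K$ be the least subsemigroup of $\F(A)$ that contains $A$ and contains $\overline{u^+}$ whenever it contains $u$. No solution of~\eqref{eq:sturm} has $x\in\mathcal K$. In particular, there is no solution in $\kappa$-words.
\end{Prop}

\begin{proof}
Write $[n]=a$ if $n$ is even and $[n]=b$ if $n$ is odd. For a word $w=a^{n_0}ba^{n_1}b\cdots ba^{n_k}$, put $\partial(w)=[n_1]\cdots[n_{k-1}]$, which is empty if $k\le1$. Then
\begin{equation}\label{eq:der}
\partial(uv)=\partial(u)\,c\,\partial(v).
\end{equation}
If both $u$ and $v$ contain $b$, then $c$ is a letter, determined by the parities of the last exponent of $u$ and the first exponent of $v$. Otherwise $c$ is empty.

Given a $\pv V$-morphism $\mu\colon A^+\to M$, record whether $w$ contains $b$, the parities of $n_0$ and $n_k$, and $\mu(\partial(w))\in M^I$. These data define a congruence. As in Proposition~\ref{p:profile}, each subgroup of the quotient embeds in $\mathbb Z/2\mathbb Z$ or in $M$. So $\partial$, the presence of $b$ and the two parities extend continuously to $\F(A)^I$, and~\eqref{eq:der} remains valid. Call $u$ \emph{mortal} if $\partial^n(u)=\varepsilon$ for some $n$.

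Let $(x,y)$ be a solution in $\F(A)^I$. Then $x$ contains $b$, since otherwise the first exponents of the two sides have different parities. Similarly, $y$ contains $b$. Let $i$ be the parity of the last exponent of $x$, and $j$ that of the first exponent of $y$. Applying $\partial$ gives
\[
\partial(x)\,[i+1][j]\,\partial(y)=\partial(x)\,[i][j+1]\,\partial(y).
\]
If $i\neq j$, then the two middle words are $aa$ and $bb$, which is impossible, as one sees by counting the letter $a$ modulo $3$. So they are $ab$ and $ba$, and $(\partial(x),\partial(y))$ is again a solution. Hence $\partial^n(x)$ contains $b$ for every $n$, and $x$ is not mortal.

It remains to show that all elements of $\mathcal K$ are mortal. Words are mortal, since $\partial$ shortens them. By~\eqref{eq:der}, we have $\partial^n(uv)=\partial^n(u)\,w_n\,\partial^n(v)$ for some word $w_n$. So products of mortal pseudowords are mortal.

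Let $u$ be mortal. Put $r_0=u$. As long as $r_n$ contains $b$, write $\partial(r_nr_n)=\partial(r_n)\,c_n\,\partial(r_n)$ as in~\eqref{eq:der}, and put $r_{n+1}=\partial(r_n)\,c_n$. Each $r_n$ is the product of $\partial^n(u)$ and a word. It is therefore mortal, and it is a word if $n$ is large. If $r_n$ is a word, then $|r_{n+1}|$ is the number of occurrences of $b$ in $r_n$. So the length decreases, unless $r_n\in b^+$, in which case $r_{n+1}\in a^+$. Hence the sequence stops at some $r_m$ that does not contain $b$, and $\partial$ sends all of $\overline{r_m^+}$ to $\varepsilon$.

For $n<m$ and $k\geq1$ we have $\partial(r_n^k)=r_{n+1}^{k-1}\partial(r_n)$. By continuity, $\partial(\overline{r_n^+})\subseteq\overline{r_{n+1}^*}\,\partial(r_n)$. Descending induction on $n$ now shows that all elements of $\overline{u^+}$ are mortal.
\end{proof}

\begin{Rmk}
The pseudovariety $\pv{Ab}$ is completely $\kappa$-tame~\cite{AD05}. By Proposition~\ref{p:no-kappa}, this property does not pass to $\overline{\pv{Ab}}$, although Corollary~\ref{c:dec} shows that the decidability of all finite systems does.
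\end{Rmk}

\end{document}
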